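# Upper limits on the diphoton signal of a singlet scalar with arbitrary vector-like matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a singlet spin-0 resonance that couples to photons and gluons through vector-like fermion loops, in extensions of the Standard Model (SM) with no one-loop Landau pole below a scale Λ. We prove a sum rule for its Yukawa couplings that holds for any multiplicities, representations, flavor structure and phases. It gives closed-form limits on the diphoton, digluon and invisible widths. For the usual one-singlet models the sum rule is optimal. Extra scalars can relax it by a factor approaching 2, but no set of scalars and Yukawa couplings can relax it by more than 6, once gauge factors are maximized over fermions that interact with each other. We apply the limits to the 5 and 40 GeV widths proposed for a 750 GeV resonance.

## I. Introduction

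A singlet scalar $X$ coupled to vector-like fermions is the standard weakly coupled model of a diphoton resonance. Dutta, Gao, Ghosh, Gogoladze and Li [1] used it to interpret the 2015 excess at 750 GeV. They found the products $N\lambda$ of multiplicity and Yukawa coupling needed for widths of 5 and 40 GeV, and presented a spectrum that unifies at $7\times10^{15}$ GeV. The excess has since disappeared [2], but one question applies to every diphoton search: how large can the signal be if the theory holds up to a high scale?

Landau-pole limits have been obtained for chosen spectra, usually $N$ identical multiplets [3–7] or supersymmetric unified multiplets [8]. Partial-wave unitarity gives limits that do not depend on Λ [9]. The closest result to ours is that of Bae, Endo, Hamaguchi and Moroi [7]. They bound the amplitudes by the gauge beta-function coefficients for arbitrary representations. The Yukawa couplings remain free parameters in that bound, and are limited only numerically, one representation at a time.

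Here we eliminate the Yukawa couplings analytically for all spectra. We also allow arbitrary further scalars, whose exchange can delay the Landau pole. The main new step is a bound on anomalous dimensions that does not depend on the number of fields.

Section II sets up the models and states the sum rule. Section III derives the diphoton limits, and Section IV treats associated signals. Section V proves the sum rule and examines its optimality. Section VI concludes.

## II. A general SM extension

We take any finite set of real scalars $\phi_a$ and Weyl fermions $\psi_j$, including those of the SM, with

$$\mathcal L\supset-\tfrac12Y^a_{jk}\,\phi_a\psi_j\psi_k+\text{h.c.}\tag{1}$$

The matrices $Y^a$ are complex symmetric, and $X$ is one of the gauge-singlet scalars. Let $\mu_0$ be a common matching scale for $X$ and the fermions in the loop, and let $\ell=\ln(\Lambda/\mu_0)$. Heavier matter fields may enter the running at any thresholds.

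We assume that the gauge group is that of the SM up to Λ. We also assume that the gauge and Yukawa couplings, evolved at one loop with tree-level matching, are finite up to Λ. Any stricter perturbativity criterion implies this one. Nothing is assumed about the scalar potential.

In the mass basis at $\mu_0$, the diagonal couplings of the massive multiplets $F_i$ are

$$\mathcal L\supset-\bar F_i\left[M_i+X(\mathrm{Re}\,\lambda_i+i\gamma_5\,\mathrm{Im}\,\lambda_i)\right]F_i .\tag{2}$$

Let $d_i$ be the dimension of the representation. For a Majorana multiplet, both Eq. (2) and $d_i$ carry a factor 1/2. Let $C_{1,2,3}$ be the squared hypercharge and the $SU(2)_L$ and $SU(3)_c$ Casimirs. We define $e_1=C_1$, $e_2=C_2/3$, $e_3=C_3/8$, and the mean squared electric charge $q^2=e_1+e_2$.

As in Ref. [1], we take $M_i\ge M_X/2$ for gauge-charged fermions, and neglect scalar loops and electroweak symmetry breaking in the amplitudes. Off-diagonal couplings then do not contribute to $X\to\gamma\gamma,gg$ at one loop. The standard results [7] are

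$$\Gamma_{\gamma\gamma}=\frac{\kappa_{\gamma\gamma}^2M_X^3}{4\pi},\qquad \Gamma_{gg}=\frac{2\kappa_{gg}^2M_X^3}{\pi},\qquad \kappa_{\gamma\gamma}\le\frac{\alpha S_\gamma}{8\pi M_X},\qquad \kappa_{gg}\le\frac{\alpha_3S_g}{8\pi M_X},\tag{3}$$

$$S_\gamma=\sum_id_iq_i^2f_i|\lambda_i|,\qquad S_g=\sum_id_ie_{3i}f_i|\lambda_i|,\qquad f_i=\frac{M_X}{M_i}A(\tau_i),\tag{4}$$

with $\tau_i=4M_i^2/M_X^2$ and

$$A(\tau)=4\int_0^1\!dx\int_0^{1-x}\!dy\,\frac{1-4\xi xy}{1-4xy/\tau}=2\tau\left[\xi+(1-\xi\tau)\arcsin^2\tau^{-1/2}\right].\tag{5}$$

Here $\xi=1$ for CP-even couplings and $\xi=0$ for CP-odd ones. The CP-odd function is the larger, so it also covers arbitrary phases, with $\kappa^2$ the sum of the squared even and odd coefficients. The integral shows that $f_i/M_X$ decreases with $M_i$ and increases with $M_X$, and that $f_i\le\pi^2$.

The loop fermions add $\frac43B_k$ to the gauge beta-function coefficients, where $B_k=\sum_id_ie_{ki}$. All other matter also contributes positively. Finite gauge couplings therefore require, as in Ref. [7],

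$$B_k<\bar B_k=\frac34\left(\frac{2\pi}{\alpha_k\ell}-b_k^{\rm SM}\right),\qquad b^{\rm SM}=\left(\tfrac{41}6,-\tfrac{19}6,-7\right).\tag{6}$$

Couplings without an argument are evaluated at $\mu_0$, with $g_1=g_Y$ and $\alpha^{-1}=\alpha_1^{-1}+\alpha_2^{-1}$.

To each fermion representation we assign the weight

$$w=w_0+3\sum_kg_k^2C_k,\qquad w_0=\frac{4\pi^2}{\ell}.\tag{7}$$

We group the fermions into blocks $s$, in one of two ways.

**(I) One-singlet models.** Here $X$ is the only singlet scalar with Yukawa couplings. No other scalar can be exchanged across an $X$ vertex, meaning $\sum_{b\ne X}Y^b\bar Y^XY^b=0$ at all scales. A block consists of all fermions in one representation and its conjugate, and $w_s$ is their weight. This case includes every model in which the fermions coupled to $X$ have no other Yukawa couplings. It also includes the neutrino-mass model of Ref. [1], where $Q$ and $\bar Q$ couple to different colored scalars.

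**(II) Arbitrary models.** The blocks are any division of the fermion multiplets lighter than Λ such that no Yukawa or mass term joins two blocks. Scalars may be shared between blocks, and a single block is always allowed. The weight $w_s$ is the largest one in the block.

Write $w_i=w_s$ for $F_i$ in block $s$, and $\|Y\|^2=\mathrm{Tr}\,Y^\dagger Y$. Our main result, proved in Section V, is the sum rule

$$\boxed{\ \sum_i\frac{d_i|\lambda_i|^2}{w_i}\ \le\ \sum_s\frac{\|Y_s^X\|^2}{2w_s}\ <\ K,\qquad K=\begin{cases}1&\text{in Case I,}\\6&\text{in Case II.}\end{cases}\ }\tag{8}$$

The first inequality only drops the off-diagonal couplings.

For numerical values we use $\mu_0=1$ TeV and $\alpha_{1,2,3}^{-1}=(95.8,\,30.8,\,11.2)$. Table I lists the multiplets of Ref. [1] at its unification scale.

| | $Q$ | $U$ | $D$ | $L$ | $E$ | singlet |
|---|---|---|---|---|---|---|
| $d$ | 6 | 3 | 3 | 2 | 1 | 1 |
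| $e_1$ | 1/36 | 4/9 | 1/9 | 1/4 | 1 | 0 |
| $e_2$ | 1/4 | 0 | 0 | 1/4 | 0 | 0 |
| $e_3$ | 1/6 | 1/6 | 1/6 | 0 | 0 | 0 |
| $w$ | 6.75 | 6.00 | 5.87 | 2.35 | 1.73 | 1.33 |

*Table I. Group factors and weights of Dirac multiplets for $\Lambda=7\times10^{15}$ GeV ($\ell=29.6$).*

## III. The diphoton signal

In the narrow-width approximation, gluon fusion gives

$$\sigma_{\gamma\gamma}\Gamma_X=\frac{C_{gg}}{s_{pp}}\,\frac{\Gamma_{gg}\Gamma_{\gamma\gamma}}{M_X},\tag{9}$$

where $C_{gg}\simeq2.1\times10^3$ for $M_X=750$ GeV and $\sqrt{s_{pp}}=13$ TeV [7]. Define

$$H_\gamma=\sum_id_iq_i^4f_i^2w_i,\qquad H_g=\sum_id_ie_{3i}^2f_i^2w_i,\tag{10}$$

and let $H_c$ be the part of $H_\gamma$ due to colored fermions. The sum rule implies

$$S_\gamma^2\le KH_\gamma,\qquad S_g^2\le KH_g,\qquad S_gS_\gamma\le\frac K2\sqrt{H_g}\left(\sqrt{H_\gamma}+\sqrt{H_c}\right).\tag{11}$$

The first two are the Cauchy–Schwarz inequality. For the third, write the colored and colorless parts of the left side of Eq. (8) as $\rho\sin^2\beta$ and $\rho\cos^2\beta$, with $\rho<K$. Applying Cauchy–Schwarz to each part gives

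$$S_gS_\gamma\le\rho\sqrt{H_g}\,\sin\beta\left(\sqrt{H_c}\sin\beta+\sqrt{H_\gamma-H_c}\cos\beta\right).$$

The maximum over $\beta$ is the stated bound.

The multiplicities can now be removed as well. We have $H_\gamma\le(B_1+B_2)\max_i(q_i^2f_i^2w_i)$, and Eq. (6) gives $\alpha(B_1+B_2)<3\pi/(2\ell)$. Treating $H_g$ in the same way, we find for any $M_X$

$$\frac{\Gamma_{\gamma\gamma}}{M_X}\le\frac{3K\alpha}{512\pi^2\ell}\max_i\left(q_i^2f_i^2w_i\right),\qquad \frac{\Gamma_{gg}}{M_X}\le\frac{K\alpha_3^2\bar B_3}{32\pi^3}\max_i\left(e_{3i}f_i^2w_i\right).\tag{12}$$

The corresponding width limits of Ref. [7] are quadratic in the $B_k$ and proportional to an undetermined $\lambda^2$. Equation (12) is linear in the $\bar B_k$ and contains no Yukawa coupling. Since $e_{ki}<\bar B_k$, in Case I it bounds both widths for all representations at once.

We now specialize to the setting of Ref. [1]. We allow any number of the multiplets in Table I, with lepton masses of at least 400 GeV, quark masses of at least 1 TeV, and $M_X=750$ GeV. The loop factors are then at most $(f_L,f_Q)=(3.40,\,1.035)$ for CP-even couplings and $(6.30,\,1.576)$ for arbitrary phases. The resulting limits on $\kappa_{gg}\kappa_{\gamma\gamma}$ also hold at $M_X=730$ GeV, by the monotonicity noted below Eq. (5).

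### A. Case I: one-singlet scenarios

For the values of $\ell$ used in Table II, each of the five charged multiplets satisfies

$$q^4f^2w\le f_L^2\left[w_Ee_1+(w_L-w_E)e_2\right].$$

Equality holds for $E$ and $L$ at 400 GeV. The quarks lie well below the bound because $f_Q^2/f_L^2<0.1$. Among colored multiplets, $q^4w/e_3$ is largest for $U$ and $e_3w$ is largest for $Q$. Summing over the spectrum gives

$$H_\gamma\le f_L^2\left[w_E\bar B_1+(w_L-w_E)\bar B_2\right],\qquad H_c\le\tfrac{32}{27}f_Q^2w_U\bar B_3,\qquad H_g\le\tfrac16f_Q^2w_Q\bar B_3.\tag{13}$$

| Case | $\ell$ | $\bar B_1,\bar B_2,\bar B_3$ | $H_\gamma$ | $H_c$ | $H_g$ | $\kappa_{gg}\kappa_{\gamma\gamma}$ [GeV⁻²] | $\sigma_{\gamma\gamma}\Gamma_X$ [fb GeV] |
|---|---|---|---|---|---|---|---|
| I, CP-even | 29.6 | 10.14, 7.28, 7.03 | 255 | 53.6 | 8.48 | $6.7\times10^{-11}$ | 0.26 |
| I, any phases | 29.6 | 10.14, 7.28, 7.03 | 876 | 124 | 19.7 | $1.8\times10^{-10}$ | 1.9 |
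| I, CP-even | 7 | 59.4, 23.1, 12.8 | 4300 | 167 | 25.2 | $3.9\times10^{-10}$ | 8.9 |
| I, CP-even | 3 | 145, 50.8, 22.8 | 23100 | 517 | 75.7 | $1.5\times10^{-9}$ | 133 |
| II, CP-even | 29.6 | 10.14, 7.28, 7.03 | 791 | 60.3 | 8.48 | $6.2\times10^{-10}$ | 23 |

*Table II. Upper limits for all multiplicities and Yukawa matrices, evaluated from the closed formulas in the text.*

For a CP-even $X$ valid up to the unification scale, the limit on $\Gamma_{\gamma\gamma}/M_X$ is $2.0\times10^{-6}$. The general bound of Ref. [7] is about 14 times weaker for these inputs, even if $|\lambda_i|\le1$ is imposed on it by hand.

We compare with the benchmark points (BPs) of Ref. [1] through their quoted $\kappa$ values, which fix the observable rates.¹ All twenty have $\kappa_{gg}\kappa_{\gamma\gamma}\ge2.1\times10^{-10}$ GeV⁻², the smallest being BP-13. This exceeds the CP-even limit by a factor of about 10 in rate. Thus no Case I model with these multiplets and masses realizes any of the twenty points and survives to the unification scale.

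The other rows limit the cutoff:

- The best-fit 5 GeV points have $\kappa_{gg}\kappa_{\gamma\gamma}\ge4.4\times10^{-10}$ GeV⁻². They require $\ell<7$, or $\Lambda\lesssim1.1\times10^3$ TeV.
- The best-fit 40 GeV points have $\kappa_{gg}\kappa_{\gamma\gamma}\simeq2.0\times10^{-9}$ GeV⁻². They require $\ell<3$, or $\Lambda\lesssim20$ TeV.

¹ *The coefficients in Table I of Ref. [1] exceed the standard ones by a factor 2 for $\kappa_{1,2}$ and 4 for $\kappa_3$. This affects the values of $N\lambda$ quoted there, but not our comparison.*

### B. Case II: arbitrary scalar sectors

Now allow any scalars, in any representations and with any Yukawa couplings. The fermions below Λ are still those of Table I. We take a single block, so that $w_i=w_Q$ for all $i$.

Every multiplet obeys $q^4f^2\le f_L^2e_1$, which gives $H_\gamma\le f_L^2w_Q\bar B_1$. The other two bounds in Eq. (13) hold with $w_U\to w_Q$. The result is the last row of Table II.

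The seven 40 GeV points of Ref. [1] all have $\kappa_{gg}\kappa_{\gamma\gamma}>1.1\times10^{-9}$ GeV⁻². No additional Yukawa interactions can make these fermion-loop amplitudes compatible with unification.

### C. Invisible decays of $X$

The decay of $X$ to singlet fermions $j,k$ has the spin-summed squared amplitude

$$2|Y^X_{jk}|^2(M_X^2-m_j^2-m_k^2)-4m_jm_k\,\mathrm{Re}\,(Y^X_{jk})^2\le2|Y^X_{jk}|^2M_X^2.$$

Hence $\Gamma_{\rm inv}\le M_X\|Y_0^X\|^2/(16\pi)$, where $Y^X_0$ is the singlet block. In Case I this block has weight $w_0$, and Eq. (8) becomes

$$\sum_{i\ \rm charged}\frac{d_i|\lambda_i|^2}{w_i}+\frac{2\ell}{\pi}\frac{\Gamma_{\rm inv}}{M_X}<1.\tag{14}$$

So $\Gamma_{\rm inv}/M_X<\pi/(2\ell)$ for any number of singlet fermions, which is 5.3% at the unification scale. An invisible width also lowers the visible limits, since $K$ in Eq. (11) is replaced by $1-2\ell\Gamma_{\rm inv}/(\pi M_X)$. The invisible widths of 27–38 GeV in Ref. [1] alone use up 69–99% of the sum rule.

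## IV. Associated collider limits

The sum rule also limits the $ZZ$, $Z\gamma$ and $WW$ channels. Let $\kappa_k$ be the coefficient of $X$ times the squared field strength of the $k$-th gauge factor. For CP-even couplings, and neglecting the $W$ and $Z$ masses, $\kappa_k=\alpha_k\sum_id_ie_{ki}f_i\lambda_i/(8\pi M_X)$. Cauchy–Schwarz gives, for any real $c_k$,

$$\Big(\sum_kc_k\kappa_k\Big)^2\le\frac{K}{(8\pi M_X)^2}\sum_id_if_i^2w_i\Big(\sum_kc_k\alpha_ke_{ki}\Big)^2.\tag{15}$$

Each physical diboson coupling is such a combination. In the setting of the first row of Table II, for example, $|\kappa_{WW}|=2|\kappa_2|<2.5\times10^{-5}$ GeV⁻¹.

An observed signal would also bound the mass $m$ of the lightest charged fermion from above. In Case I with $\ell=29.6$, the multiplets of Table I obey $q^4w\le2.67e_1+1.79e_2$, so $H_\gamma\le40.2\,f(m)^2$. Using $\Gamma_X\ge\Gamma_{gg}$ in Eq. (9), we find for a CP-even resonance at 750 GeV

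$$\sigma_{\gamma\gamma}<1.7\ \text{fb}\times(1\ \text{TeV}/m)^2,\qquad m\ge1\ \text{TeV}.\tag{16}$$

## V. Theoretical discussions

### A. Running couplings and the proof of Case I

Let $t=\ln(\mu/\mu_0)/(16\pi^2)$, $t_\Lambda=\ell/(16\pi^2)$ and $x=1-t/t_\Lambda$. A dot denotes $d/dt$, a bar denotes complex conjugation, and repeated scalar indices are summed. The general one-loop equation is [10]

$$\dot Y^a=\tfrac12(\Omega Y^a+Y^a\Omega^T)+2Y^b\bar Y^aY^b+R_{ab}Y^b-3(\mathcal CY^a+Y^a\mathcal C^T),\tag{17}$$

$$\Omega=Y^b\bar Y^b,\qquad R_{ab}=\mathrm{Re\,Tr}(\bar Y^aY^b),\qquad \mathcal C=\sum_kg_k^2(t)\,C_k .$$

Passing downward through a threshold deletes some fermion rows and columns and some values of $a$. We take all quantities to be right-continuous in $t$.

Thresholds only increase the gauge beta-function coefficients. Thus $1/g_k^2(t)$ is concave, and it is positive at $t_\Lambda$, so $g_k^2(t)\le g_k^2/x$. On block $s$ this gives

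$$\mathcal C\le\frac{c_s}{x},\qquad c_s\equiv\frac{w_s-w_0}{3},\qquad 4w_s=\frac1{t_\Lambda}+12c_s.\tag{18}$$

For a vector $z$ in scalar space, write $Y_z=z_aY^a$. Let the real vector $\varphi(t)$ solve $\dot\varphi=-R\varphi$, starting from the unit vector along $X$ and extended by zeros at thresholds. The $R$ term then cancels in the evolution of $Y_\varphi$:

$$\frac{d}{dt}Y_\varphi=\tfrac12(\Omega Y_\varphi+Y_\varphi\Omega^T)+2Y^b\bar Y_\varphi Y^b-3(\mathcal CY_\varphi+Y_\varphi\mathcal C^T).\tag{19}$$

Also $d|\varphi|^2/dt=-2\|Y_\varphi\|^2$. Since $R$ is bounded, $\varphi(t_\Lambda)\ne0$, and therefore

$$2\sum_s\int_0^{t_\Lambda}\|Y_{\varphi,s}\|^2\,dt=1-|\varphi(t_\Lambda)|^2<1.\tag{20}$$

This is the positivity of the wave-function factor, familiar from compositeness conditions [11]. Related bounds on sums of squared Higgs Yukawa couplings go back to Ref. [12].

In Case I, gauge invariance keeps $\varphi$ along $X$ and makes Eq. (19) block diagonal. The $\Omega$ term contributes non-negatively to $d\|Y_{\varphi,s}\|^2/dt$. So does the vertex term, which is a positive multiple of $\mathrm{Tr}(\bar Y_s^XY_s^X)^2$. At a threshold the norm can only jump upward. Equation (18) then gives

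$$\|Y_{\varphi,s}(t)\|^2\ge\|Y^X_s(0)\|^2\,x^{12c_st_\Lambda}.$$

The integral of the right side is $\|Y_s^X(0)\|^2/(4w_s)$. Inserting it in Eq. (20) proves Eq. (8) with $K=1$.

### B. A bound on anomalous dimensions

In Case II the vertex term can be negative, and it contains a sum over arbitrarily many scalars. To control it, fix a block and restrict $Y^a$ and $\Omega$ to it. Define $\Pi_{ab}=\mathrm{Tr}(\bar Y^aY^b)$ on this block. Both $\Omega$ and $\Pi$ are positive semidefinite, and the other blocks only add to $R$, so $R\ge\frac12(\Pi+\bar\Pi)$.

Let $\omega$ and $p$ be the largest eigenvalues of $\Omega$ and $\Pi$. We will show that

$$\omega\le\frac{10w_s}{x},\qquad p\le\frac{12w_s}{x}.\tag{21}$$

We use the following inequality. For symmetric matrices $Z_1,Z_2$, Cauchy–Schwarz applied to $\bar Z_1Y^b$ and $\bar Z_2Y^b$ gives

$$\left|\mathrm{Tr}(\bar Z_1Y^b\bar Z_2Y^b)\right|^2\le\mathrm{Tr}(\bar Z_1\Omega Z_1)\,\mathrm{Tr}(\bar Z_2\Omega Z_2).\tag{22}$$

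*The scalar eigenvalue.* Let $z$ be a complex unit eigenvector of $\Pi$ with eigenvalue $p=\|Y_z\|^2$. Set

$$p'=\|Y_{\bar z}\|^2\le p,\qquad a=\mathrm{Tr}(Y_z^\dagger\Omega Y_z),\qquad a'=\mathrm{Tr}(Y_{\bar z}^\dagger\Omega Y_{\bar z})\le\omega p'.$$

We insert Eq. (17) in $z^\dagger\dot\Pi z=2\,\mathrm{Re\,Tr}(Y_z^\dagger z_b\dot Y^b)$. The four terms contribute as follows:

- The $\Omega$ term gives $2a$.
- The vertex term gives at least $-4\sqrt{aa'}$, by Eq. (22) and $z_b\bar Y^b=\overline{Y_{\bar z}}$.
- The $R$ term gives $2p\,z^\dagger Rz\ge p(p+p')$.
- The gauge term gives at least $-12c_sp/x$.

Since $2a-4\sqrt{aa'}\ge-2a'\ge-2\omega p'$, we obtain

$$z^\dagger\dot\Pi z\ge p^2+p'(p-2\omega)-\frac{12c_s}{x}\,p.\tag{23}$$

*The fermion eigenvalue.* Let $v$ be a unit eigenvector of $\Omega$ with eigenvalue $\omega$. Put $u^a=\bar Y^av$, so that $\sum_a|u^a|^2=\omega$. Define

$$P=\sum_{a,b}|Y^bu^a|^2,\qquad V=\sum_{a,b}(Y^au^b)^\dagger(Y^bu^a),\qquad W_{jkl}=u^a_j\bar Y^a_{kl}.$$

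The quantity $V$ is real, and $|V|\le P$ by Cauchy–Schwarz. Inserting Eq. (17) in $v^\dagger\dot\Omega v=2\,\mathrm{Re}\,v^\dagger\dot Y^au^a$ gives

$$v^\dagger\dot\Omega v\ge\omega^2+P+4V+2R_{ab}\,u^{b\dagger}u^a-\frac{12c_s}{x}\,\omega.\tag{24}$$

The matrix $u^{b\dagger}u^a$ is positive semidefinite with trace $\omega$. Hence

$$2R_{ab}\,u^{b\dagger}u^a\ge\Pi_{ab}\,u^{b\dagger}u^a=\|W\|^2,\qquad \|W\|^2\le p\,\omega.$$

In components, $V=\sum_{jkl} W_{jkl}\bar W_{kjl}$. Since $W$ is symmetric in its last two indices,

$$0\le\sum_{jkl}|W_{jkl}+W_{kjl}+W_{ljk}|^2=3\|W\|^2+6V.$$

This symmetrization adapts the argument by which Coleman and Gross excluded asymptotic freedom in Yukawa theories [13]. They applied it to a trace over all fermions, while we need it for a single eigenvector. Combining the estimates,

$$P+4V+\|W\|^2=(P+V)+\tfrac32\left(2V+\|W\|^2\right)-\tfrac12\|W\|^2\ge-\tfrac12\,p\,\omega,$$

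and so

$$v^\dagger\dot\Omega v\ge\omega\left(\omega-\frac p2-\frac{12c_s}{x}\right).\tag{25}$$

*Combining the two.* Neither Eq. (23) nor Eq. (25) forces growth by itself, but together they do. Let $\theta=\max(\omega,\,5p/6)$.

- If $\theta=\omega$, then $p\le6\theta/5$, and Eq. (25) gives $v^\dagger\dot\Omega v\ge\theta\,(2\theta/5-12c_s/x)$.
- If $\theta=5p/6$, then $p-2\theta\le0$ and $p'(p-2\omega)\ge p'(p-2\theta)\ge p(p-2\theta)$. Equation (23) gives the same lower bound for $\frac56z^\dagger\dot\Pi z$.

A largest eigenvalue is at least the expectation value in any fixed unit vector. The lower right derivative of $\theta$ therefore obeys

$$\dot\theta\ge\theta\left(\frac25\,\theta-\frac{12c_s}{x}\right).\tag{26}$$

At thresholds $\theta$ can only jump upward, since deleting fields cannot increase $\omega$ or $p$.

We finish with a comparison argument of the kind used for matrix flows [14]. Take any constant $A>10w_s$. The couplings are finite, so $\theta<A/x$ near $t_\Lambda$. If $\theta\ge A/x$ anywhere, there is a last such time, and equality holds there. At that time Eqs. (26) and (18) give

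$$\frac{\dot\theta}{\theta}\ge\frac{2A/5-12c_s}{x}>\frac1{t_\Lambda x}=\frac{d}{dt}\ln\frac Ax .$$

Then $\theta>A/x$ immediately afterwards, which is a contradiction. Letting $A\to10w_s$ proves Eq. (21).

### C. Proof of Case II

We apply Eq. (22) with $Z_1=Z_2=Y_{\varphi,s}$ to Eq. (19), and then use Eq. (21):

$$\frac d{dt}\|Y_{\varphi,s}\|^2\ge-\left(2\omega+\frac{12c_s}x\right)\|Y_{\varphi,s}\|^2\ge-\frac{20w_s+12c_s}{x}\,\|Y_{\varphi,s}\|^2 .$$

Thresholds again only increase the norm. It follows that

$$\int_0^{t_\Lambda}\|Y_{\varphi,s}\|^2dt\ge\frac{\|Y_s^X(0)\|^2}{1/t_\Lambda+12c_s+20w_s}=\frac{\|Y_s^X(0)\|^2}{24w_s}.$$

Equation (20) now gives Eq. (8) with $K=6$. This completes the proof.

### D. Optimality of the constants

*The constant $K=1$ is optimal.* Take diagonal real couplings, no other Yukawa couplings of the new fermions, and no thresholds. Suppose each nonzero value of $\lambda_i$ is shared by identical multiplets of total dimension at least $d_*$. Suppose also that $\alpha_kb_k\ell/(2\pi)$ lies in $[r,1)$, with $r>0$, for each gauge factor under which these multiplets are charged. Here $b_k$ is the full beta-function coefficient. Then the $\lambda_i$ stay finite up to Λ whenever

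$$\eta\sum_i\frac{d_i\lambda_i^2}{w_i-(1-r)w_0}<1,\qquad \eta=1+\frac3{2d_*}.\tag{27}$$

To see this, let $T=2\sum_id_i\lambda_i^2$. Equation (17) reads $\dot\lambda_i/\lambda_i=3\lambda_i^2+T-6\mathcal C_i\le\eta T-6\mathcal C_i$, with $\mathcal C_i\ge c_i/(1-rt/t_\Lambda)$. Setting $\zeta=\exp(-2\eta\int_0^tT\,dt')$, we have

$$\zeta\lambda_i^2\le\lambda_i^2(0)\,(1-rt/t_\Lambda)^{12c_it_\Lambda/r}.$$

We insert this in $\dot\zeta=-4\eta\sum_id_i\zeta\lambda_i^2$ and extend the integral to $t_\Lambda/r$. This shows that $1-\zeta$ never exceeds the left side of Eq. (27). So $\zeta$ stays away from zero, and the couplings remain bounded.

As $d_*\to\infty$ and $r\to1$, the sufficient condition (27) coincides with the necessary condition (8). For singlet fermions one may set $r=1$ directly, so the limit $\pi/(2\ell)$ on $\Gamma_{\rm inv}/M_X$ is also optimal.

As a finite example at $\ell=29.6$, take 14 doublets $L$ at 400 GeV coupled to $X$, and three uncoupled $E$. Here $d_*=28$ and $r=0.94$, and Eq. (27) allows $S_\gamma^2=174$. This is 68% of the limit of 255 that holds for all spectra in Table II.

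*Case II requires $K\ge2$.* Take $n\ge2$ identical Dirac fermions with $d=1$ and a common coupling $\lambda X\bar FF$. Add $n^2-1$ singlet pseudoscalars with couplings $h\,\pi^A\bar Fi\gamma_5T^AF$, where $T^A$ generate the flavor $SU(n)$ and $\mathrm{Tr}\,T^AT^B=\delta^{AB}/2$. With $C_F=(n^2-1)/(2n)$, Eq. (17) gives

$$\frac{\dot\lambda}{\lambda}=(2n+3)\lambda^2-C_Fh^2-6\mathcal C,\qquad \frac{\dot h}{h}=-\lambda^2+\left(C_F+1-\frac1n\right)h^2-6\mathcal C.\tag{28}$$

On the ray $C_Fh^2=(n+1)\lambda^2$, both right sides equal $(n+2)\lambda^2-6\mathcal C$, so the ray is invariant. The pseudoscalars thus replace $2n+3$ by $n+2$.

The largest diphoton width free of gauge and Yukawa Landau poles therefore rises by $(2n+3)/(n+2)$ relative to the ungauged $n$-flavor model of Ref. [5]. For ten leptons $E$ the factor is 23/12. We have not examined the scalar potential of this example.

For neutral fermions the same solution allows $n\lambda^2/w_0$ up to $2n/(n+2)$, which tends to 2. The best constant in Case II therefore lies between 2 and 6, and we have not determined it. For colored blocks, $6w_Q\simeq40$ is at the edge of perturbation theory, and partial-wave unitarity [9] can be the stronger constraint there.

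### E. Fixed points in $4-\varepsilon$ dimensions

Equation (26) has a further consequence. For Weyl fermions and scalars in $4-\varepsilon$ dimensions, with $Y$ rescaled by $4\pi$, the gauge term of Eq. (17) is replaced by $-\varepsilon Y^a/2$. This amounts to $12c_s/x\to\varepsilon$, so every fixed point has $\theta\le5\varepsilon/2$. The one-loop anomalous dimensions are the eigenvalues of $R$ and $\Omega/2$, and they obey

$$\gamma_\phi\le3\varepsilon,\qquad\gamma_\psi\le\tfrac54\varepsilon.\tag{29}$$

Pannell and Stergiou [15] obtained $\gamma_\phi\le N_s\varepsilon/2$ and $\gamma_\psi\le N_s\varepsilon$ for $N_s$ scalars, subject to an unproven positivity assumption. Equation (29) needs no such assumption and does not grow with the number of fields.

## VI. Conclusion

We proved that the absence of one-loop Landau poles imposes the sum rule (8) on the Yukawa couplings of a singlet resonance, for any matter content. It limits the fermion-loop diboson widths without reference to multiplicities or couplings. The sum rule is optimal for one-singlet models. With arbitrary extra scalars its constant is within a factor of 3 of the best possible.

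For the multiplets and masses of Ref. [1], a CP-even one-singlet model valid up to the unification scale has $\sigma_{\gamma\gamma}\Gamma_X\lesssim0.26$ fb GeV. This is below all twenty benchmark points. The 40 GeV points stay out of reach for any additional Yukawa sector. These results hold at leading order, and higher loops and charged-scalar contributions to the amplitudes are not included.
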